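\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \PP {\mathbb{P}}
\def \QQ {\mathbb{Q}}
\def \RR {\mathbb{R}}
\def \ZZ {\mathbb{Z}}
\def \OO {\mathcal{O}}
\def \HH {\mathcal{H}}
\def \hh {\mathrm{h}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Unimodality of Hodge numbers]{Unimodality of Hodge numbers for weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
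We prove that the primitive middle Hodge numbers of every smooth well formed weighted complete intersection form a $\gamma$-positive sequence, and we determine which of them vanish. In particular, the non-zero ones strictly increase towards the center of the Hodge diamond. This answers a question of Przyjalkowski and Shramov, and strengthens their classification of weighted complete intersections of small Hodge level. We also find, up to a constant factor, the smallest total Betti number that is possible for a given Hodge level.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X$ of dimension $n\ge 1$. By the hard Lefschetz theorem, the entries of each column of its Hodge diamond grow towards the center. The rows obey no such rule: for a rigid Calabi--Yau threefold the middle row is $1,0,0,1$. If $X$ is a weighted complete intersection, then the middle row is the only one that can differ from the corresponding row for~$\PP^n$. Our goal is to describe its shape.

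Write $h_{pr}^{q,n-q}(X)$ for the primitive Hodge numbers. For a weighted complete intersection they are obtained from $h^{q,n-q}(X)$ by subtracting $1$ when $2q=n$. Hodge symmetry allows the following definition.

\begin{definition}\label{definition:gamma}
The integers $\gamma_i(X)$, $0\le i\le \frac n2$, are defined by
$$
\sum_{q=0}^n h_{pr}^{q,n-q}(X)\,z^q=\sum_{i}\gamma_i(X)\,z^i(1+z)^{n-2i}.
$$
The left hand side will be called the \emph{Hodge polynomial} of $X$. It is \emph{$\gamma$-positive} if all $\gamma_i(X)$ are non-negative.
\end{definition}

This property is stronger than unimodality and is much studied in combinatorics, see~\cite{At18}. For a weighted complete intersection $X\subset\PP(a_0,\ldots,a_N)$ of multidegree $(d_1,\ldots,d_k)$ we set
$$
d_X=\max_j d_j,\qquad i_X=\sum a_i-\sum d_j,\qquad
p_X=\max\left\{0,\left\lceil\frac{i_X}{d_X}\right\rceil\right\}.
$$

Earlier work locates the \emph{outermost} non-zero entry of the middle row, that is, computes the Hodge level $\hh(X)=\max\{q-p\mid h^{p,q}(X)\neq 0\}$. Rapoport~\cite{Ra72} listed the complete intersections of level at most one in usual projective spaces. Suppose that $X$ is smooth, well formed, and not an intersection with a linear cone (see~\S\ref{section:preliminaries}). If $X$ is Fano, then Przyjalkowski and Shramov proved that $\hh(X)=n-2p_X$, except for odd-dimensional quadrics, see~\cite[Proposition~1.15]{PS20}. From this they obtained their main result~\cite[Theorem~1.7]{PS20}, a classification of such varieties with $\hh(X)\le 1$. For varieties of general type Przyjalkowski proved that $\hh(X)=n$, first for intersections of Cartier divisors and in codimension two~\cite{Pr22}, and recently without restrictions~\cite{Pr26}.

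As for the inner entries, it was asked in~\cite[Question~6.2]{PS20} whether
\begin{equation}\label{eq:question}
h^{p,n-p}(X)\le h^{q,n-q}(X)\quad\text{for } p<q\le \frac n2,
\end{equation}
if not always, then at least for Fano or Calabi--Yau weighted complete intersections. For a hypersurface in a usual projective space much more is known. Its Hodge polynomial is, up to a factor~$z$, the local $h$-polynomial of an edgewise subdivision of a simplex. The latter is $\gamma$-positive by a result of Athanasiadis~\cite{At16}, and has only real roots by results of Leander~\cite{Le16} and Zhang~\cite{Zh16}.

Our main result covers the whole row for arbitrary weights, codimension, and sign of the canonical class.

\begin{theorem}\label{theorem:main}
Let $X$ be an $n$-dimensional smooth well formed weighted complete intersection, and assume that it is not an intersection with a linear cone. Then for $0\le i\le\frac n2$ one has
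$$
\gamma_i(X)=0\ \text{ if }\ i<p_X,\qquad\qquad \gamma_i(X)>0\ \text{ if }\ i\ge p_X.
$$
\end{theorem}

The formulas for the Hodge level from~\cite{PS20} and~\cite{Pr26} are the cases $i\le p_X$ of this theorem. The remaining cases give the following.

\begin{corollary}\label{corollary:unimodal}
Let $X$ be as in Theorem~\ref{theorem:main}.
\begin{itemize}
\item[(i)] One has $h_{pr}^{q,n-q}(X)\neq 0$ if and only if $p_X\le q\le n-p_X$.

\item[(ii)] For $p_X\le q\le \frac n2-1$ one has
$$
\frac{h_{pr}^{q+1,n-q-1}(X)}{h_{pr}^{q,n-q}(X)}>\frac{n-p_X-q}{q-p_X+1}>1.
$$
In particular, the inequalities~\eqref{eq:question} hold.

\item[(iii)] For $p_X\le q\le n-p_X$ one has
$$
h_{pr}^{q,n-q}(X)\ge\binom{n-2p_X}{q-p_X}\cdot h_{pr}^{p_X,n-p_X}(X).
$$
\end{itemize}
\end{corollary}

As a consequence, each case of the classification in~\cite[Theorem~1.7]{PS20} is detected by a single Hodge number, with no assumption on the canonical class.

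\begin{corollary}\label{corollary:classification}
Let $X$ be as in Theorem~\ref{theorem:main}.
\begin{itemize}
\item[(i)] The number $h_{pr}^{\lfloor n/2\rfloor,\lceil n/2\rceil}(X)$ vanishes exactly for quadrics of odd dimension.

\item[(ii)] For even $n$, the number $h^{\frac n2-1,\frac n2+1}(X)$ vanishes exactly for del Pezzo surfaces, quadrics, and intersections of two quadrics.

\item[(iii)] For odd $n\ge 3$, the number $h^{\frac{n-3}2,\frac{n+3}2}(X)$ vanishes exactly for Fano threefolds, intersections of at most three quadrics, and cubic fivefolds.
\end{itemize}
Here quadrics and cubics are taken in usual projective spaces.
\end{corollary}

Our second result shows how much cohomology a given Hodge level requires.

\begin{theorem}\label{theorem:Betti}
There is an absolute constant $C>0$ such that for every $X$ as in Theorem~\ref{theorem:main} one has
$$
\dim H^*(X,\QQ)\ge C\cdot\frac{8^{\hh(X)}}{\sqrt{\hh(X)+1}}.
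$$
Up to an absolute constant factor, this bound is attained for every value of the Hodge level by a Fano complete intersection of quadrics.
\end{theorem}

The next assertion shows that the constants in Corollary~\ref{corollary:unimodal} are optimal for $p_X=0$, and that $\gamma$-positivity cannot be upgraded to real-rootedness.

\begin{proposition}\label{proposition:sharp}
For every $n$ there is a sequence $X_r$ of $n$-dimensional varieties of general type satisfying the assumptions of Theorem~\ref{theorem:main} such that
\begin{itemize}
\item[(i)] the ratio $h_{pr}^{q,n-q}(X_r)/h^{0,n}(X_r)$ tends to $\binom nq$ for every $q$;

\item[(ii)] if $n\ge 4$ and $r$ is large, the Hodge polynomial of $X_r$ has a non-real root.
\end{itemize}
\end{proposition}

Smoothness cannot be relaxed to quasi-smoothness either: there are quasi-smooth Fano hypersurfaces with middle Betti number $2$ and arbitrarily large Hodge level, see Proposition~\ref{proposition:quasi-smooth}.

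To prove Theorem~\ref{theorem:main}, we split Hirzebruch's generating function for Hodge numbers into factors indexed by cyclotomic polynomials. For the Hilbert series, which governs $h^{0,n}(X)$, such a splitting and its refinement into real quadratic factors are the key tools of~\cite{Pr26}. In our case the factors are rational functions of two variables, and their numerators have coefficients of both signs. We show that in suitable coordinates the denominators compensate for all negative terms.

\medskip

In~\S\ref{section:preliminaries} we write down the generating function and its factors. In~\S\ref{section:bounds} we estimate their coefficients. In~\S\ref{section:proofs} we deduce the results stated above. Quasi-smooth examples are constructed in~\S\ref{section:quasi-smooth}, and~\S\ref{section:discussion} lists questions that we leave open.

\section{Preliminaries}
\label{section:preliminaries}

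General references for weighted complete intersections are~\cite{Do82} and~\cite{IF00}. Let $\PP=\PP(a_0,\ldots,a_N)$. A subvariety $X\subset\PP$ is a \emph{weighted complete intersection} of multidegree $(d_1,\ldots,d_k)$, $k\ge 1$, if its ideal is generated by a regular sequence of forms of these degrees. We always assume that $n=N-k\ge 1$. It is \emph{well formed} if any $N$ of the weights have greatest common divisor $1$, and $X\cap\mathrm{Sing}\,\PP$ has codimension at least two in $X$. It is \emph{an intersection with a linear cone} if some degree equals some weight. We will need the following standard facts.

\begin{lemma}\label{lemma:standard}
Let $X\subset\PP$ be a smooth well formed weighted complete intersection.
\begin{itemize}
\item[(i)] The variety $X$ lies in the smooth locus of $\PP$, and $\omega_X\simeq\OO_X(-i_X)$.

\item[(ii)] For $p+q\neq n$ one has $h^{p,q}(X)=h^{p,q}(\PP^n)$.

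\item[(iii)] For every $m\ge 2$ the number
$$
c_m=\#\{j : m \text{ divides } d_j\}-\#\{i : m \text{ divides } a_i\}
$$
is non-negative.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) see \cite[Proposition~2.11]{PS16} and \cite[Theorem~3.3.4]{Do82}. For (ii) see \cite[Proposition~1.4]{Ma99}. For (iii) see \cite[Lemma~2.15]{PS16}.
\end{proof}

\begin{notation*}
Until the end of~\S\ref{section:proofs}, the variety $X$ is as in Theorem~\ref{theorem:main}, and $d=d_X$. We denote by $\Phi_m$ the $m$-th cyclotomic polynomial, by $\varphi(m)$ its degree, and by $\mu$ the M\"obius function. As in~\cite{Pr26}, consider the polynomial $Q=\prod_{m\ge 2}\Phi_m^{c_m}$. Its degree is
\begin{equation}\label{eq:nu}
\nu=\sum_{m\ge 2}c_m\varphi(m)=\sum_j(d_j-1)-\sum_i(a_i-1)=n+1-i_X.
\end{equation}
\end{notation*}

By Lemma~\ref{lemma:standard}(iii) each weight divides some degree. Since no weight is equal to a degree, we have $a_i<d$ for all $i$. Hence $d\ge 2$, $c_d\ge 1$, and $c_m=0$ for $m>d$. In particular, $\nu\ge 1$.

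Let $\alpha$ and $\beta$ be variables, and set
$$
S=\alpha+\beta,\qquad P=\alpha\beta,\qquad W=(1+\alpha)(1+\beta)=1+S+P.
$$
For $e\ge 0$ define polynomials $U_e$ and $V_e$ in two variables by
$$
U_e(S,P)=\frac{(1+\alpha)^e-(1+\beta)^e}{\alpha-\beta},\qquad
V_e(S,P)=\frac{\alpha(1+\beta)^e-\beta(1+\alpha)^e}{\alpha-\beta}.
$$
Explicitly,
\begin{equation}\label{eq:UV}
U_e=\sum_{l=1}^e\binom el\frac{\alpha^l-\beta^l}{\alpha-\beta},\qquad
V_e=1-P\sum_{l=2}^e\binom el\frac{\alpha^{l-1}-\beta^{l-1}}{\alpha-\beta}.
\end{equation}
Define the following elements of $\RR[[S,P]]$, where $e\ge 1$:
$$
G_e=\frac{U_e(S,P)}{V_e(S,P)},\qquad
G=\frac{\prod_j G_{d_j}}{\prod_i G_{a_i}},\qquad
\HH=\frac{G-1}{W}.
$$
The next lemma is the weighted version of Hirzebruch's formula~\cite[\S22.1]{Hi66}, with the same proof.

\begin{lemma}\label{lemma:Hirzebruch}
The part of $\HH$ of degree $n$ in $\alpha,\beta$ is $\sum_q h_{pr}^{q,n-q}(X)\alpha^{n-q}\beta^q$. Thus $\gamma_i(X)$ is the coefficient of $S^{n-2i}P^i$ in $\HH$.
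\end{lemma}

\begin{proof}
Put
$$
R(x)=\frac{\exp(\alpha x)-\exp(\beta x)}{\alpha\exp(\beta x)-\beta\exp(\alpha x)}=x+\ldots
$$
With $y=(\beta-\alpha)x$ one has
$$
\frac{x}{R(x)}=\frac{y}{\alpha-\beta}\cdot\frac{\alpha-\beta\exp(-y)}{1-\exp(-y)}.
$$
Let $x_1,\ldots,x_n$ be the Chern roots of $T_X$. The Hirzebruch--Riemann--Roch theorem and Lemma~\ref{lemma:standard}(ii) give
\begin{equation}\label{eq:HRR}
\begin{aligned}
\int_X\prod_{l=1}^n\frac{x_l}{R(x_l)}
&=\sum_{q=0}^n(-1)^{n-q}\chi(\Omega^q_X)\,\alpha^{n-q}\beta^q\\
&=\sum_{q=0}^n\big(h_{pr}^{q,n-q}(X)+(-1)^n\big)\alpha^{n-q}\beta^q.
\end{aligned}
\end{equation}
The Euler sequence on the smooth locus of $\PP$ and the normal bundle sequence show that the class of $T_X$ in the Grothendieck group is $\sum[\OO_X(a_i)]-[\OO_X]-\sum[\OO_X(d_j)]$. The degree of $\OO_X(1)$ is $\prod d_j/\prod a_i$. Hence the integral in~\eqref{eq:HRR} equals
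$$
\operatorname{Res}_{x=0}\frac{\prod_j R(d_jx)}{\prod_i R(a_ix)}\,dx.
$$
Substitute $u=R(x)$. Then $\exp((\alpha-\beta)x)=(1+\alpha u)/(1+\beta u)$, so that
$$
dx=\frac{du}{(1+\alpha u)(1+\beta u)},\qquad R(ex)=u\,G_e(Su,Pu^2).
$$
Therefore the residue is the part of $G/W$ of degree $n$. It remains to subtract the part of $1/W$ of degree $n$, which is $(-1)^n\sum_q\alpha^{n-q}\beta^q$.
\end{proof}

For $m\ge 2$ put $\Psi_m=\prod_{r\mid m}G_{m/r}^{\mu(r)}$. Since $G_1=1$, M\"obius inversion shows that $G_e$ is the product of $\Psi_m$ over the divisors $m\ge 2$ of $e$. Thus
\begin{equation}\label{eq:factorization}
G=\prod_{m=2}^{d}\Psi_m^{c_m}.
\end{equation}
Similarly, $U_e$ is the product over the divisors $m\ge 2$ of $e$ of the polynomials
$$
\widetilde\Phi_m(S,P)=\prod_\zeta\big((1+\alpha)-\zeta(1+\beta)\big),
$$
where $\zeta$ runs through the primitive $m$-th roots of unity. Note that $\widetilde\Phi_m(S,0)=\Phi_m(1+S)$.

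To handle the division by $W$ we pass to new formal coordinates
\begin{equation}\label{eq:st}
s=\frac{S+2P}{1-P},\qquad t=\frac{PW}{(1-P)^2},\qquad\text{so that}\quad 1+s=\frac{W}{1-P}.
\end{equation}

\begin{lemma}\label{lemma:coordinates}
For $e\ge 1$ one has $G_e=U_e(s,t)/V_{e-1}(s,t)$. In particular, as a series in $s$ and $t$, the function $G$ restricts to $Q(1+s)$ at $t=0$.
\end{lemma}

\begin{proof}
Define $\xi$ and $\eta$ by $1+\xi=\frac{1+\alpha}{1-P}$ and $1+\eta=\frac{1+\beta}{1-P}$. Then $\xi=\alpha(1+\eta)$ and $\eta=\beta(1+\xi)$, which gives $\xi+\eta=s$ and $\xi\eta=t$. Dividing the numerator and the denominator of $G_e$ by $(1-P)^e$, we get
$$
G_e=\frac{(1+\xi)^e-(1+\eta)^e}{\alpha(1+\eta)^e-\beta(1+\xi)^e}
=\frac{(1+\xi)^e-(1+\eta)^e}{\xi(1+\eta)^{e-1}-\eta(1+\xi)^{e-1}}.
$$
This is the first assertion. The second one follows because $V_e(s,0)=1$.
\end{proof}

\section{Bounds for generating functions}
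\label{section:bounds}

For real power series $A$ and $B$ in given variables, we write $A\succeq B$ if all coefficients of $A-B$ are non-negative. Inequalities between series with non-negative coefficients can be added, multiplied, and exponentiated. In this section the variables are $s$ and $t$, and $U_e$, $V_e$, $\widetilde\Phi_m$ are evaluated at $(s,t)$. For $e\ge 1$ put
$$
L_e=-\log V_{e-1},
$$
so that $L_1=L_2=0$. Lemma~\ref{lemma:coordinates} gives
\begin{equation}\label{eq:Psi}
\Psi_m=\widetilde\Phi_m\cdot\exp\Big(\sum_{r\mid m}\mu(r)L_{m/r}\Big).
\end{equation}
We first show that the term with $r=1$ dominates the sum.

\begin{lemma}\label{lemma:L}
The following inequalities hold.
\begin{itemize}
\item[(i)] For $1\le e\le m$ one has $0\preceq L_e\preceq \frac{e^2}{m^2}L_m$.

\item[(ii)] For $m\ge 3$ one has $L_m\succeq t(1+s)^{m-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Directly from the definitions,
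$$
U_{e+1}=(1+s)U_e+V_e,\qquad V_{e+1}=V_e-tU_e.
$$
Put $K_e=U_e/V_e$. Then $K_0=0$, $K_1=1$, and
\begin{equation}\label{eq:K}
K_{e+1}-K_e=\frac{1+sK_e+tK_e^2}{1-tK_e}.
\end{equation}
The right hand side is a series in $s$, $t$, and $K_e$ with non-negative coefficients. By induction $0=K_0\preceq K_1\preceq\ldots$, and then the differences $K_{e+1}-K_e$ also form a non-decreasing sequence with respect to $\preceq$. Hence so do their averages $K_e/e$.

Put $\ell_e=\log(V_e/V_{e+1})=-\log(1-tK_e)\succeq 0$. The sequence
$$
\frac{\ell_e}{e}=\frac{K_e}{e}\sum_{l\ge 1}\frac{t^lK_e^{l-1}}{l}
$$
is non-decreasing. For $e\ge 3$ we have $L_e=\ell_1+\ldots+\ell_{e-2}$, so $L_e/\binom{e-1}{2}$ is the average of $\ell_j/j$, $1\le j\le e-2$, with weights $j$. Therefore it is non-decreasing in $e$. The numbers $\binom{e-1}{2}/e^2=\frac12(1-\frac1e)(1-\frac2e)$ increase as well. Thus $L_e/e^2$ is non-decreasing, which proves~(i).

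By~\eqref{eq:K} we have $K_{e+1}\succeq(1+s)K_e$. Hence $L_m\succeq\ell_{m-2}\succeq tK_{m-2}\succeq t(1+s)^{m-3}$, which proves~(ii).
\end{proof}

The negative terms of $\widetilde\Phi_m$ will be removed with the help of the series
$$
M_m=-\sum_{1\le j<m/2}\log\Big(1-t\cot^2\frac{\pi j}{m}\Big).
$$

\begin{lemma}\label{lemma:M}
For $m\ge 3$ one has $M_m\preceq\frac{7}{20}L_m$.
\end{lemma}

\begin{proof}
Since $L_m\succeq 0$, it is enough to compare $M_m$ with the restriction of $L_m$ to $s=0$. The definition of $V_e$ gives $V_e(0,\tan^2x)=\cos(ex)/\cos^e x$, and $V_e(0,t)$ has degree $\lfloor e/2\rfloor$ and constant term $1$. So for $\theta=\frac{\pi}{2(m-1)}$ we have
$$
V_{m-1}(0,t)=\prod_{1\le j\le (m-1)/2}\big(1-t\cot^2((2j-1)\theta)\big).
$$
Thus the coefficient of $t^l$ in $L_m$ is at least $\frac1l\cot^{2l}\theta$. For $l=1$ it equals $\binom{m-1}2$ by~\eqref{eq:UV}.

The coefficient of $t^l$ in $M_m$ is $\frac1l\sum_j\cot^{2l}\frac{\pi j}{m}$. For $l=1$ this classical sum equals $\frac13\binom{m-1}{2}$, and $\frac13<\frac7{20}$. Let $l\ge 2$. The function $x\cot x$ decreases on $(0,\frac\pi2)$, and $\theta<\frac{\pi j}m<\frac\pi2$. Hence
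$$
\cot\frac{\pi j}{m}\le\frac{m}{2j(m-1)}\cot\theta\le\frac{3}{4j}\cot\theta.
$$
It remains to note that
\[
\sum_{j\ge 1}\Big(\frac3{4j}\Big)^{2l}\le\frac{81}{256}\cdot\frac{\pi^4}{90}=0.342\ldots<\frac7{20}.\qedhere
\]
\end{proof}

Now we can prove the key estimate. Put
$$
\varepsilon=2-\frac{\pi^2}6-\frac7{20}=0.005\ldots>0.
$$

\begin{proposition}\label{proposition:key}
For every $m\ge 2$ one has $\Psi_m\succeq\Phi_m(1+s)\exp(\varepsilon L_m)\succeq 0$.
\end{proposition}

\begin{proof}
We have $\Psi_2=2+s$ and $L_2=0$, so assume that $m\ge 3$. Put $\lambda_j=4\sin^2\frac{\pi j}m$ and $\kappa_j=\cot^2\frac{\pi j}{m}$; then $\lambda_j\kappa_j=4-\lambda_j$. Pairing conjugate roots of unity, we write $\widetilde\Phi_m$ as the product of the polynomials
$$
s^2-4t+\lambda_j(1+s+t)=s^2+\lambda_js+\lambda_j(1-\kappa_jt)
$$
over $1\le j<m/2$ coprime to $m$. In particular,
\begin{equation}\label{eq:quadratic}
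\Phi_m(1+s)=\prod_j(s^2+\lambda_js+\lambda_j)\succeq 0.
\end{equation}
For each factor one has
$$
\frac{s^2+\lambda_js+\lambda_j(1-\kappa_jt)}{1-\kappa_jt}
=\frac{s^2+\lambda_js}{1-\kappa_jt}+\lambda_j\succeq s^2+\lambda_js+\lambda_j.
$$
For $j$ not coprime to $m$ we just use $(1-\kappa_jt)^{-1}\succeq 1$. Multiplying these inequalities, we get
$$
\widetilde\Phi_m\exp(M_m)\succeq\Phi_m(1+s).
$$
On the other hand, Lemmas~\ref{lemma:L}(i) and~\ref{lemma:M} give
$$
\sum_{r\mid m}\mu(r)L_{m/r}-M_m\succeq\Big(1-\sum_{r\ge 2}\frac1{r^2}-\frac7{20}\Big)L_m=\varepsilon L_m\succeq 0.
$$
Now the assertion follows from~\eqref{eq:Psi}.
\end{proof}

\begin{corollary}\label{corollary:G}
One has $G=Q(1+s)+\sum_{j\ge 1}g_j(s)t^j$ with $g_j\succeq 0$. If $d\ge 3$, then the coefficient of $s^b$ in $g_j$ is positive for all $0\le b\le\nu+(d-3)j$.
\end{corollary}

\begin{proof}
The part free of $t$ was found in Lemma~\ref{lemma:coordinates}. Since all $c_m$ are non-negative and $c_d\ge 1$, formula~\eqref{eq:factorization} and Proposition~\ref{proposition:key} give $G\succeq Q(1+s)\exp(\varepsilon L_d)\succeq 0$. If $d\ge 3$, then by Lemma~\ref{lemma:L}(ii) we obtain
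$$
g_j\succeq\frac{\varepsilon^j}{j!}\,Q(1+s)(1+s)^{(d-3)j}.
$$
By~\eqref{eq:quadratic}, all $\nu+1$ coefficients of $Q(1+s)$ are positive.
\end{proof}

It remains to treat the part free of $t$. Since $Q(0)=1$, the quotient
$$
\Theta(s)=\frac{Q(1+s)-1}{1+s}
$$
is a polynomial of degree $\nu-1$. The following lemma amounts to the positivity of the geometric genus proved in~\cite{Pr26}; we include a short argument.

\begin{lemma}\label{lemma:Theta}
One has $\Theta\succeq 0$, and the coefficient of $s^b$ in $\Theta$ is positive for all $1\le b\le\nu-1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:quadratic} we can write $Q(1+s)=f_1\cdots f_r$, where each $f_l$ is either $2+s$, or $s^2+\lambda s+\lambda$ with $\lambda>0$. Order the factors so that $f_1(0)\ge\ldots\ge f_r(0)$. The sequence of partial products $f_1(0)\cdots f_l(0)$, $0\le l\le r$, is unimodal. It starts with $1$ and ends with the positive integer $Q(1)$, so all its terms are at least $1$. Therefore each polynomial $\Theta_l=(f_1\cdots f_l-1)/(1+s)$ has a non-negative constant term.

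We claim that the coefficients of $\Theta_l$ in degrees $1,\ldots,\deg\Theta_l$ are positive. One has $\Theta_0=0$ and
$$
\Theta_l=f_l\Theta_{l-1}+\frac{f_l-1}{1+s},
$$
where the last summand is $1$ or $s+\lambda-1$. This proves the claim for $l=1$. For $l\ge 2$ the polynomial $\Theta_{l-1}\succeq 0$ is monic and satisfies the claim by induction, while all coefficients of $f_l$ are positive. Hence $f_l\Theta_{l-1}$ has positive coefficients in degrees $1,\ldots,\deg\Theta_l$, and the last summand does not decrease them.
\end{proof}

\section{Proofs of the main results}
\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
In this proof the sign $\succeq$ refers to the variables $S$ and $P$. Corollary~\ref{corollary:G} and~\eqref{eq:st} give
\begin{equation}\label{eq:H}
\HH=\frac{\Theta(s)}{1-P}+\frac{P}{(1-P)^2}\sum_{j\ge 1}g_j(s)t^{j-1}.
\end{equation}
The coefficients of $\Theta$ and $g_j$ are non-negative, and by~\eqref{eq:st} we have $s\succeq S$ and $t\succeq P(1+S)$. Therefore
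\begin{equation}\label{eq:H-bound}
\HH\succeq\frac{\Theta(S)}{1-P}+\sum_{j\ge 1}g_j(S)(1+S)^{j-1}P^j\succeq 0.
\end{equation}
By Lemma~\ref{lemma:Hirzebruch}, all $\gamma_i(X)$ are non-negative.

Call $b-(d-2)i$ the \emph{excess} of the monomial $S^bP^i$. By~\eqref{eq:nu}, for $i\ge 0$ one has
\begin{equation}\label{eq:excess}
i\ge p_X\iff di\ge i_X\iff n-2i\le\nu-1+(d-2)i.
\end{equation}
So we have to show that $S^{n-2i}P^i$ occurs in $\HH$ if and only if its excess is at most $\nu-1$.

For $e\le d$, all monomials of $V_e(S,P)$ have non-positive excess by~\eqref{eq:UV}, and so the same holds for $1/V_e(S,P)$. The monomials of $\widetilde\Phi_m(S,P)$ have excess at most $\varphi(m)$. Hence all monomials of
$$
G=\prod_{m\ge 2}\widetilde\Phi_m(S,P)^{c_m}\cdot\frac{\prod_i V_{a_i}(S,P)}{\prod_jV_{d_j}(S,P)}
$$
have excess at most $\nu$. Since $G=1+W\HH\succeq S\HH\succeq 0$, all monomials of $\HH$ have excess at most $\nu-1$. Thus $\gamma_i(X)=0$ for $i<p_X$.

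Now suppose that the conditions~\eqref{eq:excess} hold. We find the monomial $S^{n-2i}P^i$ in the middle expression of~\eqref{eq:H-bound}. If $i=0$, then $1\le n\le\nu-1$, and it occurs in $\Theta(S)$ by Lemma~\ref{lemma:Theta}. If $i\ge 1$ and $d\ge 3$, then by Corollary~\ref{corollary:G} the series $g_i(S)(1+S)^{i-1}$ has positive coefficients in all degrees from $0$ to $\nu-1+(d-2)i$, including the degree $n-2i$. Finally, if $d=2$, then $Q=\Phi_2^\nu$ and $\Theta(S)=\sum_{j=0}^{\nu-1}(2+S)^j$. As $n-2i\le\nu-1$, our monomial occurs in $\Theta(S)/(1-P)$. In all cases $\gamma_i(X)>0$.
\end{proof}

\begin{remark}
The assumption about linear cones was needed only to decide which $\gamma_i(X)$ vanish. The inequality $\HH\succeq 0$ uses nothing but $c_m\ge 0$. So $\gamma$-positivity, and with it~\eqref{eq:question}, holds for every smooth well formed weighted complete intersection.
\end{remark}

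\begin{example}
Let $X$ be a smooth sextic in $\PP(1,\ldots,1,2,3)$. Then
$$
G=\Psi_6=\frac{(1+s+s^2-3t)(1-t)}{V_5(s,t)}=1+s+s^2+(6+19s+\ldots)t+\ldots
$$
and $\Theta=s$. Formula~\eqref{eq:H} gives $\HH=S+8P+21SP+\ldots$ up to degree three in $\alpha,\beta$. This agrees with the known values: genus $1$ for the curve, $h^{1,1}=9$ for the surface, and $h^{1,2}=21$ for the threefold.
\end{example}

\begin{proof}[Proof of Corollary~\ref{corollary:unimodal}]
Assertion~(i) is immediate from Theorem~\ref{theorem:main}. Put $p=p_X$ and $h=n-2p$; we may assume that $h\ge 0$. For $0\le j\le \frac h2$, Definition~\ref{definition:gamma} gives
$$
\binom hj^{-1}h_{pr}^{p+j,n-p-j}(X)
=\sum_{i=0}^{j}\gamma_{p+i}(X)\,\frac{(h-2i)!}{h!}\prod_{l=0}^{i-1}(j-l)(h-j-l).
$$
If $j$ is replaced by $j+1\le \frac h2$, then each factor $(j-l)(h-j-l)$ grows by $h-2j-1>0$, and a new positive summand appears. So the left hand side strictly increases with $j$. This is assertion~(ii), and together with Hodge symmetry it implies~(iii).
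\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:classification}]
Let $0\le q\le\frac n2$. By Corollary~\ref{corollary:unimodal}(i), if $h_{pr}^{q,n-q}(X)=0$, then $p_X>q$. So $X$ is Fano, and $h_{pr}^{j,n-j}(X)=0$ for all $j\le q$. Thus the vanishing in (i), (ii), or~(iii) holds if and only if $X$ is a Fano variety which, respectively, has the Hodge numbers of $\PP^n$, has $\hh(X)=0$, or has $\hh(X)\le 1$. By~\cite[Theorem~1.7]{PS20}, these are exactly the varieties listed in the statement.
\end{proof}

In particular, $\hh(X)=n-2p_X$ unless $X$ is an odd-dimensional quadric.

\begin{proof}[Proof of Theorem~\ref{theorem:Betti}]
We specialize all series to $\alpha=\beta=u$, and write $[u^j]A$ for the coefficient of $u^j$ in $A$. The letter $C$ stands for positive absolute constants. By Lemma~\ref{lemma:Hirzebruch},
\begin{equation}\label{eq:Euler}
\dim H^*(X,\QQ)=[u^n]\HH+n+1\ge\Big|[u^n]\frac{G}{(1+u)^2}\Big|.
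\end{equation}
One has $G_e=e/(1-(e-1)u)$, and so
$$
\Psi_m=\Phi_m(1)\exp\Big(\sum_{l\ge 1}\frac{u^l}{l}\sum_{r\mid m}\mu(r)\Big(\frac mr-1\Big)^l\Big).
$$
The inner sum counts the $l$-tuples of non-zero elements of $\ZZ/m\ZZ$ that generate this group. Hence it is at least $\varphi(m)(m-1)^{l-1}$. Put
$$
E_m=\big(1-(m-1)u\big)^{-\frac1{m-1}}=\exp\Big(\sum_{l\ge 1}(m-1)^{l-1}\frac{u^l}{l}\Big),
\qquad F_m=\Phi_m(1)^{\frac1{\varphi(m)}}E_m.
$$
Then $\Psi_m/F_m^{\varphi(m)}\succeq 1$, and $E_{m'}/E_m\succeq 1$ for $m'\ge m$. In particular, $F_m\succeq E_6=F_6$ for $m\ge 6$. Also, $F_m/(1+u)\succeq 1$ for all $m$, because $E_2/(1+u)=1/(1-u^2)$.

We need two estimates. First, by Stirling's formula, for fixed $m$ the number
$$
[u^j]F_m^j=\Phi_m(1)^{\frac j{\varphi(m)}}(m-1)^j\binom{j-1+\frac j{m-1}}{j}
$$
is asymptotic to a positive multiple of $\rho_m^j/\sqrt j$, where $\rho_m=\Phi_m(1)^{1/\varphi(m)}m^{m/(m-1)}$. One has $\rho_2=8$, while $\rho_3=9$, $\rho_4=2^{19/6}$, $\rho_5=5^{3/2}$, and $\rho_6=6^{6/5}$ exceed $8$. In a product of $r$ series $F_m$, replace the factors with $m>6$ by $F_6$ and collect equal factors. Taking the term with $u^j$ from each group of $j$ equal factors, we obtain
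\begin{equation}\label{eq:first}
[u^r]\,F_{m_1}\cdots F_{m_r}\ge C\cdot\frac{8^r}{\sqrt{r+1}}
\end{equation}
for all $r\ge 0$ and all $m_1,\ldots,m_r\ge 2$. Second, for all $j\ge 0$ and $d\ge 2$ one has
\begin{equation}\label{eq:second}
[u^j]E_d^2\ge C\cdot 8^{j(1-2/d)}.
\end{equation}
Indeed, the left hand side is $j+1$ for $d=2$, and $2^j$ for $d=3$. For $4\le d\le 10$ its exponential growth rate is $d-1>8^{1-2/d}$. For $d>10$ it is at least $[u^j]E_{10}^2\ge C\cdot 8^j$.

Suppose that $\nu\ge 4$. By~\eqref{eq:factorization} we have $G/(F_{m_1}\cdots F_{m_\nu})\succeq 1$, where each $m$ occurs $c_m\varphi(m)$ times among $m_1\le\ldots\le m_\nu$. Here $m_{\nu-1}=m_\nu=d$, since $\varphi(d)\ge 2$ unless $d=2$. Put $r=\min\{n,\nu-4\}$. Using the first two factors to absorb $(1+u)^{-2}$, we get
$$
\frac{G}{(1+u)^2}\succeq F_{m_3}\cdots F_{m_{r+2}}\cdot E_d^2.
$$
Now \eqref{eq:Euler}, \eqref{eq:first}, and~\eqref{eq:second} yield
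$$
\dim H^*(X,\QQ)\ge C\cdot\frac{8^{\,n-2(n-r)/d}}{\sqrt{r+1}}.
$$
By~\eqref{eq:nu} we have $n-r=\max\{0,i_X+3\}$, so that $2p_X\le n-r\le dp_X+3$. Hence $r\le\hh(X)$, and the exponent of $8$ is at least $\hh(X)-3$. This gives the required bound.

Suppose that $\nu\le 3$. Then there are finitely many possibilities for $G$. Moreover, $i_X\ge n-2$, and so $\hh(X)\le n(1-\frac2d)+2$. Thus we may assume that $d\ge 3$ and that $n$ is large. The rational function $G/(1+u)^2$ has a unique pole of smallest modulus, namely $\frac1{d-1}$. Therefore the right hand side of~\eqref{eq:Euler} is at least $C(d-1)^n\ge C\cdot 8^{n(1-2/d)}$, and the bound follows again.

Finally, let $X$ be a smooth intersection of $k\ge 2$ quadrics in $\PP^{2k}$. It is a Fano variety with $n=k$ and $\hh(X)=k-2$. Since $G=1+(1+u)^2\HH\succeq\HH$, we have
\[
\dim H^*(X,\QQ)\le[u^k]G+k+1=2^k\binom{2k-1}{k}+k+1=O\big(8^k/\sqrt k\big).\qedhere
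\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:sharp}]
For a large integer $r$ put $a=r^2$ and $k=r^3$. Take a smooth intersection of $k$ quadrics in $\PP^{n+k}$, and let $X_r$ be its double cover branched along a general section of degree $2a$. This is a smooth weighted complete intersection of general type of multidegree $(2,\ldots,2,2a)$ in $\PP(1,\ldots,1,a)$. It avoids the only singular point of this space, so it is well formed. We have $G=G_2^k\,G_{2a}/G_a$.

Substitute $S=\sigma/k$ and $P=\tau^2/a^2$, and take coefficientwise limits of series in $\sigma,\tau$ as $r\to\infty$. Then $W\to 1$, and since $k/a^2\to 0$, one has
$$
(G_2/2)^k=\Big(1+\frac{\sigma}{2k}\Big)^k\Big(1-\frac{\tau^2}{a^2}\Big)^{-k}\to\exp(\sigma/2).
$$
Since $aS\to 0$ and $a^2P=\tau^2$, formulas~\eqref{eq:UV} show that $U_{ja}/a\to\sin(j\tau)/\tau$ and $V_{ja}\to\cos(j\tau)$ for $j=1,2$. Therefore
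$$
2^{-k-1}\HH\to\exp(\sigma/2)\cdot\frac{\tan2\tau}{2\tan\tau}=\frac{\exp(\sigma/2)}{1-\tan^2\tau}
=\exp(\sigma/2)\sum_{i\ge 0}T_i\tau^{2i},
$$
where all $T_i$ are positive, $T_0=T_1=1$, and $T_2=\frac53$. By Lemma~\ref{lemma:Hirzebruch} this means that
$$
\gamma_i(X_r)\sim 2^{k+1}\Big(\frac k2\Big)^{n-2i}a^{2i}\frac{T_i}{(n-2i)!}.
$$
Hence $\gamma_i(X_r)/\gamma_0(X_r)\to 0$ for $i>0$, which proves~(i).

For $n\ge 4$ we also get
\begin{equation}\label{eq:Newton}
\frac{\gamma_1(X_r)^2}{\gamma_0(X_r)\gamma_2(X_r)}\to\frac35\cdot\frac{n(n-1)}{(n-2)(n-3)}.
\end{equation}
The limit is less than $4$ for $n=4,5$, and less than $2$ for $n\ge 6$. Suppose that all roots of the Hodge polynomial of $X_r$ are real. Every root $x_j$ of $\sum\gamma_i(X_r)x^i$ has the form $z/(1+z)^2$ for a root $z$ of the Hodge polynomial, so it is real too. For $n=4,5$ this gives $\gamma_1^2\ge 4\gamma_0\gamma_2$. For any $n\ge 4$ it gives $\gamma_1^2-2\gamma_0\gamma_2=\gamma_0^2\sum x_j^{-2}>0$. For large $r$ this contradicts~\eqref{eq:Newton}, which proves~(ii).
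\end{proof}

\section{Quasi-smooth complete intersections}
\label{section:quasi-smooth}

A weighted complete intersection is \emph{quasi-smooth} if its affine cone is smooth away from the vertex. Its cohomology then carries a pure Hodge structure, so~\eqref{eq:question} still makes sense. We show that it can fail, with arbitrarily long gaps in the middle row. We use cyclic equations of the kind that Koll\'ar~\cite{Ko08} used to construct rational homology projective spaces.

\begin{proposition}\label{proposition:quasi-smooth}
For every odd $m\ge 3$ there is a quasi-smooth well formed Fano hypersurface $X$ of dimension $n=3m-2$ in a weighted projective space such that
$$
h^{m-1,2m-1}(X)=h^{2m-1,m-1}(X)=1,
$$
and all other middle Hodge numbers of $X$ vanish.
\end{proposition}

\begin{proof}
Put $N=3m-1$, and set
$$
d=\frac{5\cdot2^N+1}{3},\qquad a_i=\frac{d-(-2)^i}{3},\quad 0\le i\le N.
$$
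Since $N\equiv 2\pmod 6$, the number $d$ is an odd integer congruent to $1$ modulo $3$. So the $a_i$ are positive integers that are less than $d$ and coprime to $d$. Put $e_0=\ldots=e_{N-1}=2$ and $e_N=5$. Reading indices modulo $N+1$, we have $e_ia_i+a_{i+1}=d$ for all $i$. Let $X\subset\PP(a_0,\ldots,a_N)$ be given by the polynomial
$$
f=\sum_{i=0}^Nx_i^{e_i}x_{i+1}=x_0^2x_1+\ldots+x_{N-1}^2x_N+x_N^5x_0.
$$

The equations $x_i\,\partial f/\partial x_i=0$ form a non-degenerate linear system for the monomials of $f$, so all these monomials vanish at a critical point. If $x_i\neq 0$ at such a point, then $x_{i+1}=0$ and $\partial f/\partial x_{i+1}=x_i^{e_i}\neq 0$, which is absurd. Thus $X$ is quasi-smooth. Cyclically adjacent weights are coprime, because their common divisors divide $d$. Hence any $N$ weights have greatest common divisor $1$, and the singular locus of the ambient space has dimension at most $\frac N2-1\le n-2$. So $X$ is well formed. Adding the relations $e_ia_i+a_{i+1}=d$, we find
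\begin{equation}\label{eq:sum}
a_0+\ldots+a_{N-1}+2a_N=md.
\end{equation}
In particular, $\sum a_i>d$, and $X$ is Fano.

By the theorem of Griffiths and Steenbrink (see~\cite[\S4.3]{Do82}), the number $h^{q,n-q}(X)$ is the dimension of the component of degree $(q+1)d-\sum a_i$ of the Jacobian ring of $f$. The Poincar\'e series of this ring is
$$
\prod_{i}\frac{1-z^{d-a_i}}{1-z^{a_i}}=\prod_i\frac{1-z^{e_ia_i}}{1-z^{a_i}}.
$$
So $h^{q,n-q}(X)$ counts the integer vectors $(b_0,\ldots,b_N)$ with $1\le b_i\le e_i$ and $\sum b_ia_i=(q+1)d$. For such a vector the sum $\sum b_i(-2)^i$ is divisible by $d$. Reduction modulo $2,4,\ldots,2^N$ shows that different vectors with $1\le b_i\le e_i$ give different sums. These sums lie between $1$ and $5\cdot 2^N=3d-1$. Hence there are at most two suitable vectors for all $q$ together. By~\eqref{eq:sum} they are $(1,\ldots,1,2)$ with $q=m-1$, and $(2,\ldots,2,4)$ with $q=2m-1$.
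\end{proof}

\begin{example}
For $m=3$ we obtain a hypersurface of degree $427$ in
$$
\PP(142,143,141,145,137,153,121,185,57)
$$
with middle row $0,0,1,0,0,1,0,0$.
\end{example}

\section{Discussion}
\label{section:discussion}

Besides $\gamma$-positivity, there is one more standard property lying between unimodality and real-rootedness. We were not able to prove or disprove it.

\begin{question}
Is the sequence $h_{pr}^{q,n-q}(X)$ log-concave for every smooth well formed weighted complete intersection?
\end{question}

By Theorem~\ref{theorem:main}, a non-zero Hodge polynomial has only real roots if $\hh(X)\le 3$. So the bound $n\ge 4$ in Proposition~\ref{proposition:sharp}(ii) cannot be lowered. However, the examples given there are of general type.

\begin{question}
Can the Hodge polynomial of a smooth well formed Fano or Calabi--Yau weighted complete intersection of positive Hodge level have a non-real root?
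\end{question}

\end{document}
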